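\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sd}{\mathsf d}

\title{Gamma conjecture I for Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Gamma conjecture I for all smooth complex Fano threefolds. We show that quantum multiplication by the first Chern class has a simple eigenvalue of strictly largest real part, and that the associated principal asymptotic class is the Gamma class. The proof is an induction on blowups along curves. It rests on a Perron--Frobenius argument that allows for the negative contributions of quadrics and cubic scrolls.
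\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The quantum differential equation of a Fano manifold $X$ is built from counts of rational curves. Galkin, Golyshev and Iritani \cite{GGI16} predicted that its asymptotics recover the Gamma class $\hG_X=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $T_X$.

Consider the operator $c_1(X)\star$ on $H^{\rm ev}(X,\bC)$, with all quantum parameters set to $1$. Suppose that it has a \emph{simple rightmost eigenvalue} $T_X$, that is, a simple root of the characteristic polynomial whose real part exceeds that of every other root. Then the direction of Givental's $J$-function has a limit
\[
\lim_{t\to+\infty}\big[J_X(c_1(X)\log t)\big]\in\bP(H^{\rm ev}(X,\bC)),
\]
called the principal asymptotic class. We say that $X$ has \emph{property Gamma-I} if $T_X$ exists and this limit is $[\hG_X]$. The property implies Gamma conjecture I for $X$, both in the original form \cite[Conjecture 3.4.3]{GGI16} and in the form of \cite[\S2.1]{GHIKLS24}.

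Property Gamma-I is known for Grassmannians \cite{GGI16}, Fano complete intersections \cite{GI19,SS20,Ke24}, flag varieties \cite{CL17,Cho25}, blowups of projective spaces along linear subspaces \cite{Yan22} and Milnor hypersurfaces \cite{HKLSo26}. It fails for $\bP_{\bP^n}(\cO\oplus\cO(n))$ when $n\ge4$ is even, and holds when $n=2$ \cite{GHIKLS24}. In low dimensions, Hu, Ke, Li and Yang \cite{HKLY21} proved it for del Pezzo surfaces, and Golyshev and Zagier \cite{GZ16} for the $17$ families of Fano threefolds of Picard rank one. Among the other $88$ families of Fano threefolds, the earlier results that we know concern products, toric varieties and the flag variety. We settle dimension three completely.

\begin{theorem}\label{thm:main}
Every smooth complex Fano threefold has property Gamma-I.
\end{theorem}

A Fano threefold is \emph{imprimitive} if it is the blowup of another one along a smooth curve, and \emph{primitive} otherwise. A \emph{negative plane} is a divisor isomorphic to $\bP^2$ with negative normal bundle. The main step is the following inductive statement, proved as \textbf{Theorem \ref{thm:blowup}}.

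\begin{theorem}\label{thm:induction}
Let $X$ be an imprimitive Fano threefold with $-K_X$ very ample, containing no negative plane and no quadric cone. Then $X$ can be written as the blowup of a Fano threefold $Y$ along a smooth curve in such a way that the following holds. If $Y$ has property Gamma-I and $T_Y\ge4$, then $X$ has property Gamma-I and $T_X>T_Y$.
\end{theorem}

We join the quantum parameter $1$ to a boundary point at which the quantum differential equation of $X$ degenerates to that of $Y$, and we follow one eigenvalue along the way. The use of the Perron--Frobenius theorem for such questions goes back to Ono and Cheong--Li \cite{CL17}. Transport of the asymptotic class along paths of quantum parameters was developed in \cite{GHIKLS24,HKLSu26}. The difficulty in dimension three is that quadrics and cubic scrolls in $X$ produce negative off-diagonal entries in $c_1(X)\star$. We invert these contributions exactly, and we show that the resulting matrix of rational functions is nonnegative.

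Twenty-five families of Picard rank at least two lie outside the induction. We treat them by means of explicit $J$-functions.

\begin{theorem}\label{thm:base}
Let $X$ be a Fano threefold of Picard rank at least two. Suppose that $X$ is primitive, or contains a negative plane, or that $-K_X$ is not very ample. Then $X$ has property Gamma-I and $T_X>4$.
\end{theorem}

\begin{remark}
Negative planes do require a separate argument. For $\bP_{\bP^2}(\cO\oplus\cO(2))$ there are positive real quantum parameters at which the principal asymptotic class is not the Gamma class \cite{GHIKLS24}.
\end{remark}

\begin{remark}
Conjecture $\cO$ of \cite{GGI16} compares $T_X$ with the absolute values of the other eigenvalues, rather than with their real parts. We neither use it nor prove it.
\end{remark}

Section 2 collects facts on Fano threefolds and on asymptotic classes. Section 3 determines the signs of the two-point Gromov--Witten invariants. Section 4 contains the proof of Theorem \ref{thm:induction}, and Section 5 those of Theorems \ref{thm:base} and \ref{thm:main}.

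Convention: We put $A=-K_X$ and $\cH=H^{\rm ev}(X,\bC)$, and we identify $H^4$ with $H_2$. Degrees, lines and conics are taken with respect to $A$. Families carry their Mori--Mukai numbers. All the main statements are invariant under deformation of $X$.

\section{Fano threefolds and their asymptotic classes}

\subsection{Results from the classification}\label{sec:facts}
Let $X$ be a Fano threefold of Picard rank $\rho\ge2$. We use the following facts.

\begin{enumerate}
\item[(F1)] A prime divisor $E$ that is not nef is the exceptional divisor of an extremal contraction. It is a negative plane, a quadric cone, or a smooth ruled surface whose rulings $e$ are lines with $E\cdot e=-1$ \cite{Mor82}. In the last case the contraction is the blowup of a Fano threefold along a smooth curve, unless $E$ is a quadric \cite[\S4]{MM83}.

\item[(F2)] The primitive families are 2-2, 2-6, 2-8, 2-18, 2-24, 2-32, 2-34, 2-35, 2-36, 3-1, 3-2, 3-27 and 3-31. A Fano threefold of Picard rank one and index one has no Fano blowup along a curve \cite{MM81,MM83}.

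\item[(F3)] The divisor $A$ is very ample, except for 2-1, 2-2, 2-3 and the products of $\bP^1$ with del Pezzo surfaces of degree $1$ or $2$ \cite[Chapter 2]{IP99}.

\item[(F4)] If $X$ contains a negative plane, then one of the following holds, with $a_1\in\{1,2\}$ \cite[Theorem 1]{Tsu06}.
\begin{enumerate}
\item[(i)] $X$ is the blowup of $\bP^3$ along a smooth plane curve of degree $d=a_1+1$.
\item[(ii)] $X$ is the blowup of a $\bP^1$-bundle over $\bP^2$ along a smooth curve of degree $d\ge0$ in a section. It has disjoint sections $E_1,E_2$ with normal bundles $\cO(-a_1),\cO(-a_2)$, where $|a_2|\le a_1$ and $d=a_1+a_2$.
\end{enumerate}

\item[(F5)] If $X$ is general in its family and has no negative plane, then it has no quadric cone. Indeed, if $\rho\ge3$, a divisor of Picard number one forces $X$ to be as in (F4)(ii) \cite[\S3]{CD15}. If $\rho=2$, cones occur only in 2-8, 2-15 and 2-23, and the quadric in a general member of these families is smooth \cite{MM81}.
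\end{enumerate}

\subsection{Asymptotic classes}
For $\tau\in H^2(X)$, let $\star_\tau$ be the small quantum product with $q^\beta=e^{\tau\cdot\beta}$, and put $M_\tau=A\star_\tau$. This operator is self-adjoint for the Poincar\'e pairing. Let
\[
U(\tau)=e^\tau\Big(\mathrm{id}+\sum_{\beta\ne0}q^\beta U_\beta\Big),\qquad \partial_DU=U\circ(D\star_\tau)\quad(D\in H^2(X)),
\]
be the fundamental solution, so that $J_X(\tau)=U(\tau)1$. Let $\sd$ act on $H^{2p}$ by $p$. By homogeneity, $V(\tau,t)=U(\tau+A\log t)\,t^{-\sd}$ satisfies
\begin{equation}\label{eq:V}
\partial_tV=V\circ(M_\tau-\sd/t),\qquad \partial_DV=t\,V\circ(D\star_\tau).
\end{equation}
We also have
\begin{equation}\label{eq:dM}
\partial_DM_\tau=(D\star_\tau)+[D\star_\tau,\sd].
\end{equation}

We recall a standard fact on differential equations (cf.\ \cite[\S3]{GGI16}, \cite[Proposition 3.8]{GI19}). Let $V$ be an invertible solution of $V'=V(M-N/t)$, where $M,N$ are constant and $M$ has a simple rightmost eigenvalue $T$ with eigen-covector $\chi$. Then
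\begin{equation}\label{eq:Lev}
V(t)=e^{Tt}t^{a}\big(\alpha\otimes\chi+o(1)\big)\qquad(t\to+\infty)
\end{equation}
for some number $a$ and some vector $\alpha\ne0$. For the system \eqref{eq:V}, $\chi$ is a multiple of a character of the quantum ring. Thus $\chi(1)\ne0$, and $[\alpha]$ is the principal asymptotic class.

We need this class under a weaker hypothesis. Let $\tau$ be real, and suppose only that the largest \emph{real} eigenvalue $T$ of $M_\tau$ is simple, with eigenvector $v$. As in \cite[\S2.5]{GGI16}, consider the Laplace dual system
\begin{equation}\label{eq:dual}
(M_\tau-\lambda)\,\partial_\lambda\varphi=(\sd-1)\varphi,\qquad \partial_D\varphi=-D\star_\tau\partial_\lambda\varphi .
\end{equation}
It is integrable by \eqref{eq:dM}, and regular singular at $\lambda=\infty$. Its residue at $\lambda=T$ has image $\bC v$. Since $\sd-\frac32$ is skew-adjoint, the residue acts on $v$ by $-\frac12$. Hence the local monodromy is a reflection, whose $(-1)$-eigenline is spanned by a solution $\varphi=(\lambda-T)^{-1/2}(v+\cdots)$. Put
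\begin{equation}\label{eq:y}
y(t)=t^2\int_T^\infty e^{-\lambda t}\varphi(\lambda)\,d\lambda .
\end{equation}
Then $y'=-(M_\tau-\sd/t)y$, so $V(\tau,t)y(t)$ does not depend on $t$. We denote the line that it spans by $\cA(\tau)$.

Part (b) of the next lemma is a variant of the Global Gamma-I theorem of \cite{HKLSu26}.

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item[(a)] If $T$ is a simple rightmost eigenvalue, then $\cA(\tau)$ is the principal asymptotic class.
\item[(b)] The line $\cA(\tau)$ is constant along any smooth path of real parameters on which the largest real eigenvalue is simple and varies continuously.
\item[(c)] If there is a graded $M_\tau$-invariant subspace $\cH'$ with $\pt\in\cH'\subset H^{>0}(X)$, then $\cA(\tau)\subset H^{>0}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $y(t)\sim\sqrt\pi\,t^{3/2}e^{-Tt}v$ and $\chi(v)\neq0$. Now apply \eqref{eq:Lev}.

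(b) The $(-1)$-eigenline of the monodromy is flat for \eqref{eq:dual}. So $\varphi$ can be rescaled to satisfy the second equation of \eqref{eq:dual} along the path. Write \eqref{eq:y} as half the integral over a contour surrounding $[T,\infty)$, and integrate by parts. This gives $\partial_Dy=-tD\star_\tau y$, so $Vy$ is constant.

(c) The orthogonal complement of $\cH'$ has the same properties as $\cH'$. If $T$ is not an eigenvalue on $\cH'$, then $v\perp\cH'$. So we may assume that $v\in\cH'$, and then $\varphi$ and $y$ take values in $\cH'$. Every homogeneous component of $M_\tau$ preserves $\cH'$. Hence so does the power series $t^{-A}e^{-\tau}U(\tau+A\log t)$, whose coefficients are determined recursively by these components. Therefore $Vy\in H^{>0}(X)$.
\end{proof}

\section{Two-point Gromov--Witten invariants}\label{sec:GW}

Throughout this section $\rho\ge2$, the divisor $A$ is very ample, and $X$ contains no negative plane and no quadric cone. Our goal is Proposition \ref{prop:GW}, which locates all the negative contributions to the quantum product.

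\subsection{Exceptional divisors}
We call a prime divisor \emph{exceptional} if it is not nef. By (F1) there are finitely many exceptional divisors, and they are smooth ruled surfaces. Together with the nef cone they generate the effective cone. A curve class is \emph{movable} if it is nonnegative on all effective divisors. The nef cone and the cone of movable classes are both polyhedral.

An exceptional divisor $E$ is \emph{special} if $A^2E\le3$, and \emph{ordinary} otherwise. There are two kinds of special divisors.
\begin{itemize}
\item A \emph{quadric} $E\cong\bP^1\times\bP^1$ has two families of rulings $\ell_1,\ell_2$. We put $h=\ell_1+\ell_2$.
\item A \emph{scroll} $E\cong\mathbb F_1$ has rulings $f$ and a directrix line $s$. We put $h=f+s$.
\end{itemize}
In both cases $E|_E=-h$. We write $E\to E'$, and say that $E$ \emph{points to} $E'$, if $E$ is a scroll whose directrix is a ruling of the special divisor $E'$.

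By adjunction, a surface of degree one in $X$ would be a negative plane, and a surface of degree two is a quadric in the above sense.

\begin{lemma}\label{lem:exc}
\begin{enumerate}
\item[(a)] A line that is negative on an exceptional divisor $E$ is a ruling of $E$. A conic, possibly singular, that is negative on $E$ lies in $E$. It is either a double ruling, or $E$ is special and the conic belongs to $|h|$.
\item[(b)] If two special divisors meet, then one points to the other, and they intersect transversally along that directrix. The directrices of all scrolls pointing to a given quadric belong to the same family of rulings.
\item[(c)] If $E\to E'$ and $E'$ is a scroll, then $E'$ points to nothing, and the contraction of $E'$ maps $E$ onto a plane with normal bundle $\cO(-1)$.
\item[(d)] If $E$ is ordinary, then $A\cdot E$ is a nonnegative combination of movable classes and rulings of ordinary divisors.
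\end{enumerate}
\end{lemma}

\begin{proof}
(a) A curve $\gamma\subset E$ of arithmetic genus zero satisfies $E\cdot\gamma=A\cdot\gamma-2-\gamma^2$. Suppose that $\gamma$ is a conic with $\gamma^2\ge1$. The Hodge index theorem gives $A^2E\le4/\gamma^2$. The value $A^2E=4$ would force $A|_E\equiv2\gamma$, which is impossible since $A\cdot e=1$. So $E$ is special and $\gamma\in|h|$.

A line $\gamma$ with $E\cdot\gamma<0$ has $\gamma^2\ge0$. If it is not a fibre $e$, the same bound applied to $\gamma+e$ shows that $E$ is a quadric. Finally, a line that meets $E$ without lying in it is positive on $E$. So a pair of lines that is negative on $E$ lies in $E$.

(b) Let $\Delta=E\cap E'$. Since $-E'|_{E'}$ is nef, the divisor $\Delta$ on $E$ is nonpositive on each of its components. It is therefore a sum of disjoint rulings or a multiple of the directrix. The same holds on $E'$.

If a component is a ruling of $E$, its intersection number with $\Delta$ on $E'$ is $-1$. Then $\Delta$ is the reduced directrix of $E'$. If a component is the directrix of $E$, this number is $0$, so the component is a ruling of $E'$. This proves the first assertion.

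Two scrolls whose directrices are rulings of different families of a quadric would meet. Each would have degree $1$ on the directrix of the other, contradicting the first assertion.

(c) The contraction of $E'$ blows down the directrix of $E$, which gives the claim about the plane. Suppose that $E'\to E''$. Then $E''$ has degree $1$ on the directrix of $E$, so $E''\to E$ by (b). The divisor $E+E'+E''$ vanishes on the three rulings, which span distinct extremal rays. Hence $\rho\ge4$.

Contracting $E'$ gives a Fano threefold of Picard rank at least three with a negative plane. By (F4) it is a conic bundle over $\bP^2$ with nonempty discriminant. So the centre of the blowup meets a line other than itself, namely a component of a singular fibre. The strict transform of that line has degree at most $0$, which is absurd.

(d) The class $AE$ is nonnegative on all prime divisors other than $E$. Also $AE^2=2g-2$, where $g$ is the genus of the base of $E$. So we may assume that $E=\mathbb F_n$. Write $A|_E=s_0+me$, where $s_0^2=-n$ and $m>n$.

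If $m\ge n+2$, then $A|_E-2e$ is base point free on $E$ and has degree $0$ on $E$, so it is movable. If $m=n+1$, then $s_0$ is a line, and $n\ge2$ because $E$ is ordinary. By (a), it remains to see that $s_0$ is not a ruling of a special divisor $E'$. If it were, then $E'|_E$ would contain $s_0$ and be nonpositive on its components, so it would equal $ks_0$ for some $k\geq 1$. This gives $-1=E'\cdot s_0=-kn$, a contradiction.
\end{proof}

\subsection{Signs of the invariants}
Let $D$ be a divisor class and $C,C'$ curve classes. For dimension reasons, the two-point invariants are encoded by divisor classes $S_\beta$, $Q_\beta(C)$ and numbers $N_\beta$, as follows:
\[
\begin{array}{ll}
A\beta=1:&\langle D,C\rangle_\beta=(D\beta)(S_\beta C),\\
A\beta=2:&\langle D,\pt\rangle_\beta=(D\beta)N_\beta,\qquad\langle C,C'\rangle_\beta=Q_\beta(C)\,C',\\
A\beta=3:&\langle C,\pt\rangle_\beta=S_\beta C,\\
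A\beta=4:&\langle\pt,\pt\rangle_\beta=N_\beta .
\end{array}
\]
Write $\sum_k$ for the sum over all $\beta$ of degree $k$. Then $M=M_\tau$ is given by $M1=A$ and
\begin{equation}\label{eq:M}
\begin{aligned}
MD&=AD+\textstyle\sum_1q^\beta(D\beta)S_\beta+2\sum_2q^\beta(D\beta)N_\beta,\\
MC&=(AC)\pt+\textstyle\sum_1q^\beta(S_\beta C)\beta+2\sum_2q^\beta Q_\beta(C)+3\sum_3q^\beta (S_\beta C),\\
M\pt&=2\textstyle\sum_2q^\beta N_\beta\,\beta+3\sum_3q^\beta S_\beta+4\sum_4q^\beta N_\beta .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:GW}
\begin{enumerate}
\item[(a)] If $\beta$ is movable, then $S_\beta$ is nef, $N_\beta\ge0$, and $Q_\beta(C)$ is effective for every effective $C$.
\item[(b)] Classes that are not movable contribute only as follows. Each family of rulings $e$ of an exceptional divisor $E$ contributes $E$ to $S_e$. For a special divisor $E$,
\[
Q_h(C)=(EC)E\ \text{ if $E$ is a scroll},\qquad Q_h(C)=-(EC)E\ \text{ if $E$ is a quadric}.
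\]
\item[(c)] Let $E$ be a quadric, $\{i,j\}=\{1,2\}$ and $E\beta>0$. If $\beta$ is the class of a line, then $Q_{\beta+\ell_j}(\ell_i)-(E\beta)S_\beta$ is effective, unless $\beta$ is the ruling of a scroll with directrix $\ell_j$. If $A\beta=2$, then $S_{\beta+\ell_j}\cdot\ell_i\ge(E\beta)N_\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two standard facts. Where a moduli space has its expected dimension, its virtual class is its fundamental cycle. Rational curves of bounded degree through a general point are free, and a general deformation of a free curve avoids any given curve.

\emph{Lines.} Lines do not cover $X$, and $X$ contains no plane. So lines move in families of dimension one, and $S_\beta$ is the effective cycle swept out by the lines of class $\beta$. An exceptional divisor is covered by no lines other than its rulings. With Lemma \ref{lem:exc}(a), this proves (a) and (b) in degree one.

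\emph{Invariants with a point insertion.} Through a general point $x$ there pass finitely many conics. They are smooth and free, and each meets finitely many lines. So the unmarked stable maps of degree three through $x$ consist of one-dimensional families of free curves and finitely many reducible curves. The free curves sweep out divisors through $x$, which are not exceptional and hence are nef. A stable map of degree four through two general points is an irreducible very free curve, because a conic through $x$ does not meet a conic through a second general point. In each case the invariants are enumerative, and they vanish unless $\beta$ is the class of a free curve. Such a class is movable.

\emph{Conics of movable class.} It suffices to treat a generator $C$ of an extremal ray. We take for $C$ either a general smooth curve in a general fibre of a fibration, or a general ruling of an exceptional divisor $E$. Then $C$ avoids any prescribed finite set of curves, provided in the second case that they do not lie in $E$. Choosing one line in each family, we see that only finitely many lines meet $C$, apart from the rulings of the other family when $E$ is a quadric. Let $B$ be the union of $C$ and these finitely many lines.

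A family of smooth conics that covers $X$ has dimension two. A family of dimension at least three therefore sweeps out a surface. On a resolution of this surface its members have square at least two, so the surface is a quadric by the Hodge index theorem. In that case $\beta$ is not movable. Nor is $\beta$ movable if a two-dimensional family lies in $E$. Thus $C$ avoids some member of each two-dimensional family of class $\beta$, and the smooth conics of class $\beta$ meeting $C$ form a family of dimension at most one.

A singular conic meeting $C$ and not contained in $B$ is a pair of lines. Either one of them lies in $B$, or one is a ruling of the quadric $E$ and the other does not lie in $E$. In both cases the second line determines the pair up to finitely many choices. Hence $\mathrm{ev}_1^{-1}(C)\subset\overline{\mathcal M}_{0,2}(X,\beta)$ has the expected dimension two away from $\mathrm{ev}_2^{-1}(B)$. As $B$ is a curve, $Q_\beta(C)$ is effective.

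\emph{Other conics.} These are listed in Lemma \ref{lem:exc}(a). The insertions $C,C'$ restrict to multiples of the point class of $E$. Double rulings contribute nothing, since no ruling passes through two general points of $E$. On a scroll, one member of $|h|$ passes through two general points, and it is unobstructed. On a quadric, these members form a line in $|h|=\bP^3$. The ideal sheaf sequence of the universal conic identifies the obstruction bundle with $H^2(E,\cO(-2,-2))\otimes\cO_{\bP^3}(-1)$, which has degree $-1$ on that line.

\emph{Proof of} (c). Let $\beta$ be the class of a line. By Lemma \ref{lem:exc}, the class $\beta+\ell_j$ is movable except in the excluded case. No line of class $\beta$ lies in $E$. So $\mathcal N=\mathrm{ev}_1^{-1}(E)\subset\overline{\mathcal M}_{0,2}(X,\beta)$ is a surface with $\mathrm{ev}_{2*}[\mathcal N]=(E\beta)S_\beta$.

Fix a general ruling $\ell_i$. Attach the ruling of type $\ell_j$ at the first marked point, and move the first marking to the point where this ruling meets $\ell_i$. On a dense open subscheme of $\mathcal N$, this defines an immersion into $\mathrm{ev}_1^{-1}(\ell_i)\subset\overline{\mathcal M}_{0,2}(X,\beta+\ell_j)$ that commutes with $\mathrm{ev}_2$. Away from $\mathrm{ev}_2^{-1}(B)$ the target is a surface, and its fundamental cycle dominates that of $\mathcal N$. This gives the first inequality.

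For $A\beta=2$, impose in addition that the second marking map to a general point. The same construction embeds a finite scheme of length $(E\beta)N_\beta$ into one of length $S_{\beta+\ell_j}\cdot\ell_i$.
\end{proof}

\section{Gamma conjecture I for blowups along curves}

In this section $X$ is imprimitive and satisfies the assumptions of Section \ref{sec:GW}. We choose an exceptional divisor $F$ by the following rule.
\begin{itemize}
\item If some scroll points to another scroll, let $F$ be the latter.
\item Otherwise, if $X$ contains a scroll, let $F$ be any scroll.
\item If $X$ contains no scroll, let $F$ be any ordinary divisor. One exists because $X$ is imprimitive.
\end{itemize}
By (F1), $F$ is the exceptional divisor of the blowup $\pi\colon X\to Y$ of a Fano threefold along a smooth curve $Z$. Here is the precise form of Theorem \ref{thm:induction}.

\begin{theorem}\label{thm:blowup}
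If $Y$ has property Gamma-I and $T_Y\ge4$, then $X$ has property Gamma-I and $T_X>T_Y$.
\end{theorem}

We assume the hypothesis of the theorem for the rest of the section. For $0<\epsilon\le1$, let $M_\epsilon$ and $\cA_\epsilon$ correspond to $\tau=F\log\epsilon$, so that $q^\beta=\epsilon^{F\beta}$. A real covector $\chi$ with $\chi(1)=1$ is called \emph{positive} if it is positive on $\pt$, on all nonzero effective divisor classes and on all nonzero movable classes. We deduce the theorem from two propositions, whose proofs occupy the rest of the section.

\begin{proposition}\label{prop:limit}
For small $\epsilon$, the operator $M_\epsilon$ has a simple rightmost eigenvalue, which tends to $T_Y$ as $\epsilon\to0$. Moreover $\cA_\epsilon=\bC\hG_X$.
\end{proposition}

\begin{proposition}\label{prop:PF}
Suppose that $M_\epsilon$ has a real eigenvalue $\ge2$, and let $T$ be its largest real eigenvalue.
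\begin{enumerate}
\item[(a)] $T$ is simple, and it is the unique eigenvalue that has a positive eigen-covector.
\item[(b)] If $\epsilon=1$ and $T>T_Y$, then $T$ is a simple rightmost eigenvalue.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
A simple eigenvalue with a positive eigen-covector $\chi$ persists under small changes of $\epsilon$. By Proposition \ref{prop:PF}(a), the largest real eigenvalue $T(\epsilon)$ is therefore analytic wherever it exceeds $2$. By \eqref{eq:dM},
\[
\epsilon\,T'(\epsilon)=\chi(F)>0 .
\]
Start at small $\epsilon$, where $T(\epsilon)$ is close to $T_Y\ge4$. As $\epsilon$ grows, so does $T(\epsilon)$, and a limit of real eigenvalues is a real eigenvalue. So $T(\epsilon)$ is defined, simple and analytic on all of $(0,1]$, and $T(1)>T_Y$. Lemma \ref{lem:class}(b) and Proposition \ref{prop:limit} give $\cA_1=\bC\hG_X$. We conclude by Proposition \ref{prop:PF}(b) and Lemma \ref{lem:class}(a).
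\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}
Let $e$ be the ruling of $F$. Decompose $\cH=\cH_Y\oplus\cH_F$ orthogonally, with $\cH_Y=\pi^*H^{\rm ev}(Y)$ and $\cH_F=\langle F,e\rangle$. Consider the parameters
\[
\tau=\pi^*A_Y\log t-F\log x .
\]
By Proposition \ref{prop:GW}(b), the only classes with $F\beta<0$ that contribute are $e$ and, if $F$ is a scroll, $h$. Both have $F\beta=-1$. So for any divisor $D$,
\[
D\star_\tau=xB_D+B'_D+O(1/x),
\]
polynomially in $t$, where $B_D$ kills $\cH_Y$ and has image in $\cH_F$. On $\cH_F$, both $B_F$ and $-B_A$ are unipotent.

Since $A_Y\cdot Z>0$, Hu's blowup formula \cite[Theorem 1.5]{Hu00} applies. It states that $\langle\pi^*\gamma,\pi^*\gamma'\rangle^X_\beta=\langle\gamma,\gamma'\rangle^Y_{\pi_*\beta}$ when $F\beta=0$. Hence the $(\cH_Y,\cH_Y)$-block of $B'_D$ is zero for $D=F$, and is quantum multiplication by $A_Y$ on $Y$ for $D=\pi^*A_Y$.

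\emph{Step 1: the limit of $y$.} Take $t=1$ and $x=1/\epsilon$. Then
\[
M_\epsilon=\begin{pmatrix}M_Y+O(\epsilon)&O(1)\\O(1)&\epsilon^{-1}B_A+O(1)\end{pmatrix}.
\]
Conjugation by a matrix $\mathrm{id}+O(\epsilon)$ removes the off-diagonal blocks and preserves the form of the diagonal ones. So two eigenvalues have real part tending to $-\infty$, and the others tend to those of $M_Y$. This proves the first assertion.

The resolvent $(M_\epsilon-\lambda)^{-1}$ tends to $(M_Y-\lambda)^{-1}\oplus0$ on a small circle around $T_Y$ and on the real ray to its right. On this ray it is $O(1/\lambda)$, uniformly in $\epsilon$. Therefore suitably normalised $(-1)$-eigensolutions of \eqref{eq:dual} converge to that of $Y$, with a uniform polynomial bound. Using the contour form of \eqref{eq:y}, we get $y_\epsilon(1)\to\pi^*y_Y(1)$.

\emph{Step 2: the limit of $U$.} The function $t^{-\pi^*A_Y}U(\tau)$ is entire in $t$. Let $U_1,U_2$ be its restrictions to $\cH_Y,\cH_F$. Locally uniformly in $t\in\bC$, we have
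\[
\partial_xU_1=U_1O(x^{-2})+U_2O(x^{-1}),\qquad
\partial_xU_2=-U_2\big(B_F+O(x^{-1})\big)+U_1O(x^{-1}).
\]
The second equation gives $|U_2(x)|\le Cx^{-1}(1+\sup_{[x_0,x]}|U_1|)$ for large $x_0$. The first then shows that $U_1$ is bounded and has a limit $U_\infty(t)$ as $x\to+\infty$, while $U_2\to0$. The limit is entire in $t$ and satisfies
\[
t\partial_tU_\infty+\pi^*A_Y\cup U_\infty=U_\infty\circ(A_Y\star_{A_Y\log t}).
\]
A holomorphic solution of this equation is determined by its value at $t=0$.

\emph{Step 3: the value at $t=0$.} Let $n=\deg N_{Z/Y}$, and choose $\nu\in\pi^*H^2(Y,\mathbb Q)$ with $F\nu=ne$. Then $e\nu=0$ and $F(\nu-F)=\pi^*[Z]$. At $t=0$, the operator $F\star$ and the solution are linear over $H^{\rm ev}(Y)$, and
\[
F\star F=ne-\pi^*[Z]+xF,\qquad F\star e=-\pt+xe,\qquad F\star\pi^*[Z]=F\star\pt=0 .
\]
Put $a=-F$, $b=\nu-F$ and
\[
\Psi=x^a+\sum_{k\ge1}\frac{(-1)^ka\,x^{k+a}}{(k+a)(1+b)_k},\qquad \psi=x^a\,{}_1F_1(1;1+b;-x).
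\]
Then $-x\partial_x\Psi=F\psi$ and $-x\partial_x\psi=(x+\nu)\psi-(\nu-F)x^{-F}$. It follows that the solution at $t=0$ sends $1,F,e$ to $\Psi,F\psi,e\psi$ and fixes $\pi^*[Z]$ and $\pt$.

For small complex numbers $a,b$ with $\operatorname{Re}a>0$, the Mellin transform of ${}_1F_1$ gives
\[
\lim_{x\to\infty}\Psi=a\int_0^\infty x^{a-1}{}_1F_1(1;1+b;-x)\,dx
=\frac{\Gamma(1+a)\Gamma(1-a)\Gamma(1+b)}{\Gamma(1+b-a)}.
\]
The integrand is $O(x^{\operatorname{Re}a-2})$ at infinity, so $\Psi$ converges uniformly near $a=b=0$. We may therefore substitute nilpotent classes. Thus $U_\infty(0)$ is multiplication by
\[
\kappa=\frac{\Gamma(1-F)\Gamma(1+F)\Gamma(1+\nu-F)}{\Gamma(1+\nu)} .
\]
The cokernel of $T_X\to\pi^*T_Y$ is the line bundle on $F$ of class $\nu-F$. Using $F^3=\nu F^2=-n$ and $F\nu^2=0$, we find
\[
\mathrm{ch}(T_X)-\pi^*\mathrm{ch}(T_Y)=e^{\nu-2F}-e^{\nu-F}=e^{-F}+e^{F}+e^{\nu-F}-e^\nu-2 .
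\]
Hence $\kappa=\hG_X/\pi^*\hG_Y$.

By Steps 2 and 3, $U(F\log\epsilon)$ tends to $\kappa\,\pi^*U_Y(0)\pi_*$ as $\epsilon\to0$. By Step 1, $\cA_\epsilon$ then tends to $\bC\kappa\,\pi^*\hG_Y=\bC\hG_X$. By Lemma \ref{lem:class}(b), $\cA_\epsilon$ is constant for small $\epsilon$. \qed

\subsection{A nonnegative matrix}\label{sec:matrix}
Fix $\epsilon$ and write $M=M_\epsilon$. For a quadric put $q_i=q^{\ell_i}$. By Lemma \ref{lem:exc} and the choice of $F$, we may number the rulings so that the following conditions hold.
\begin{enumerate}
\item[(P1)] For each quadric, $q_2\le q_1\le1$, and every scroll pointing to it has directrix $\ell_1$.
\item[(P2)] If a scroll with ruling $f$ points to a scroll, then $q^f\le1$.
\end{enumerate}
For (P1), note that if some scroll points to the quadric, then $F$ is a scroll and $F\cdot\ell_1=0$. For (P2), note that $F$ points to no scroll.

For a special divisor $E$, put
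\[
w_E=q^ff+2q^hE\quad\text{(scroll)},\qquad w_E=q_1\ell_1+q_2\ell_2-2q_1q_2E\quad\text{(quadric)}.
\]
By Proposition \ref{prop:GW}(b), the classes that are negative on $E$ contribute exactly $(EC)w_E$ to $MC$.

Let $\cG_0$ be the finite set consisting of $1$, $\pt$, generators of the nef cone including $A$, generators of the cone of movable classes including $A^2$, and the ordinary divisors together with their rulings. Let $\cG$ consist of $\cG_0$ and of $E,w_E$ for all special $E$. This set spans $\cH$.

By a \emph{block} we mean an element of $\cG_0$, or a special divisor together with its rulings. We treat the members of the blocks as independent symbols, and define an operator $\Lambda$ on the span of each block. On $\cG_0$, put $\Lambda g=-q^eg$ if $g$ is an ordinary divisor with ruling $e$, or $e$ itself, and put $\Lambda g=0$ otherwise. On the special blocks, put
\[
\Lambda E=2f-q^fE,\quad\Lambda f=-w_E;\qquad\quad
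\Lambda E=\ell_1+\ell_2-(q_1+q_2)E,\quad\Lambda\ell_i=-w_E .
\]
Let $K=M-\Lambda$. By \eqref{eq:M}, Lemma \ref{lem:exc} and Proposition \ref{prop:GW}, the operator $K$ sends each symbol to a nonnegative combination of $\cG$, with one exception. If $E\to E'$, then $KE$ is such a combination plus
\[
v=f'\ \text{ if $E'$ is a scroll with ruling $f'$},\qquad v=\ell_1+q_2E'\ \text{ if $E'$ is a quadric}.
\]

We now construct rational functions $R_{gg'}(u)$ and classes $\tilde g(u)$ such that
\begin{equation}\label{eq:R}
g=(u-M)\,\tilde g(u)+\sum_{g'\in\cG}R_{gg'}(u)\,g'\qquad(g\in\cG),
\end{equation}
with $R_{gg'}(u)\ge0$ for real $u\ge2$. Write $\hat\gamma=(u-\Lambda)^{-1}\gamma$, so that $g=(u-M)\hat g+K\hat g$. We take $\tilde g=\hat g$ and expand $K\hat g$, except in the third case below. For $g\in\cG_0$ nothing more is needed.

\emph{Scrolls.} With $P=(u+q^f)^2+4q^h$, we have
\begin{equation}\label{eq:scroll}
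\begin{gathered}
\hat E=\frac{2f+(u+q^f)E}{P},\qquad \hat f=\frac{(u+q^f)f-2q^hE}{P},\\
\hat w_E=q^f\,\frac{(u+q^f+4q^s)f+2q^su\,E}{P}.
\end{gathered}
\end{equation}
The coefficients of $\hat E$ and $\hat w_E$ are positive. This settles the scrolls that point to nothing.

\emph{Quadrics.} Put $\Sigma=q_1+q_2$, $\delta=q_1-q_2\in[0,1)$ and $P=(u+\Sigma)^2-4q_1q_2$. Then
\begin{equation}\label{eq:quadric}
\begin{aligned}
uP\,\hat E&=(u-\delta)\ell_1+(u+\delta)\ell_2+u(u+\Sigma)E,\\
P\,\hat w_E&=q_1(u+\delta)\ell_1+q_2(u-\delta)\ell_2-2q_1q_2u\,E,\\
uP\,\hat v&=\big(P-\delta(u+\Sigma)\big)\ell_1+2q_2\delta\,\ell_2+q_2u(u+\Sigma+2q_1)E,
\end{aligned}
\end{equation}
where $v=\ell_1+q_2E$. The only negative coefficient is that of $E$ in $\hat w_E$.

Now $KE=\sum_{E\beta>0}b_\beta$, where $b_\beta=q^\beta(E\beta)S_\beta$ in degree one and $b_\beta=2q^\beta(E\beta)N_\beta$ in degree two. By Proposition \ref{prop:GW}(c), we can split off $2q_jb_\beta$, respectively $\frac32q_jb_\beta$, from the term of class $\beta+\ell_j$ in $K\ell_i$. The total coefficient of $b_\beta$ in $K\hat w_E$ then becomes $2q_1q_2u/P$, respectively $q_1q_2u/P$. If $\beta$ is the ruling of a scroll pointing to $E$, only $j=2$ is available, and the coefficient becomes $2q_1q_2\delta/P\ge0$. So $K\hat w_E$ is a nonnegative combination of $\cG$.

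\emph{Scrolls $E$ with $E\to E'$.} Let $g\in\{E,w_E\}$, and write $\hat g=\alpha f+\alpha'E$ as in \eqref{eq:scroll}. Then $K\hat g$ contains $\alpha w_{E'}+\alpha'v$. Put
\[
\xi=\alpha'v\ \text{ if $E'$ is a quadric},\qquad\xi=\alpha w_{E'}+\alpha'v\ \text{ if $E'$ is a scroll},
\]
and take $\tilde g=\hat g+\hat\xi$. The sum in \eqref{eq:R} is then $(K\hat g-\xi)+K\hat\xi$. Since $E'$ points to nothing, it suffices to see that $\hat\xi$ has nonnegative coefficients.

For a quadric this follows from \eqref{eq:quadric}. For a scroll, \eqref{eq:scroll} shows that the coefficient of $f'$ is positive, and that the coefficient of $E'$ is a positive multiple of $u\alpha-\alpha'$. The latter equals $(u-q^f)/P$ for $g=E$, which is positive by (P2). It equals $q^fu(u+q^f+2q^s)/P$ for $g=w_E$.

This completes the construction. Note that $R(u)\to0$ as $u\to\infty$. Note also that $\tilde g$ has no component in $H^6$, except for $\widetilde{\pt}=\pt/u$.

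The class $A$ is interior to the effective cone, and $A^2$ is interior to the cone of movable classes. We therefore choose the expansion of $K1=A$ to involve every divisor in $\cG$, and that of the term $A^2$ of $KA$ to involve every curve class in $\cG_0$.

\begin{lemma}\label{lem:irr}
For $u\ge2$, the nonnegative matrix $R(u)$ is irreducible.
\end{lemma}

\begin{proof}
Draw an edge from $g$ to $g'$ when $R_{gg'}(u)>0$. By the choices just made, and since $EA^2>0$ for all $E$, every element is reached from $1$. The cup product terms in \eqref{eq:M} show that $\pt$ is reached from every element. It remains to reach $1$ from $\pt$.

Suppose that this is impossible. Let $\cH'$ be the span of all blocks that occur in $\tilde g$ for some $g$ reached from $\pt$, including $\pt$ itself. It is graded, and $\pt\in\cH'\subset H^{>0}(X)$.

Let $\gamma$ be a symbol in one of these blocks. Each individual term of $K\gamma$ in \eqref{eq:M} lies in $\cH'$, because the coefficients found above are strictly positive. There are two places to check where they need not be. The first is $\hat v$ for a quadric $E'$; but whenever $\hat v$ occurs, $w_{E'}$ is reached as well. The second is the coefficient $2q_1q_2\delta/P$; there $b_\beta$ is a multiple of a scroll $E''$, and $w_{E''}$ is reached through $K\ell_2$.

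When $\epsilon$ changes, the individual terms of \eqref{eq:M} change only by scalar factors. Hence $\cH'$ is invariant under $M_{\epsilon'}$ for every $\epsilon'$. For small $\epsilon'$ this contradicts Lemma \ref{lem:class}(c) and Proposition \ref{prop:limit}, since $\hG_X=1+\cdots$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:PF}}
(a) Let $r(u)$ be the spectral radius of $R(u)$. Let $\chi$ be an eigen-covector of $M$ whose eigenvalue $u$ has $\operatorname{Re}u\ge2$. By \eqref{eq:R}, the vector $(\chi(g))_{g\in\cG}$ is a nonzero fixed vector of $R(u)$, so $r(u)\ge1$. By hypothesis, there is therefore a largest real $T'\ge2$ with $r(T')=1$. We have $T\le T'$, and $r(u)<1$ for $u>T'$.

Let $(\mu_g)$ be the positive left Perron vector of $R(T')$. By \eqref{eq:R}, the class $\sum\mu_g\,\tilde g(T')$ is killed by $T'-M$. It is nonzero, since its component in $H^6$ is $\mu_{\pt}\,\pt/T'$. Hence $T'=T$. By Lemma \ref{lem:irr} and the Perron--Frobenius theorem, the eigen-covector $\chi$ for $T$ is unique up to scale, and it may be taken positive.

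Write the Poincar\'e dual of a positive covector $\chi$ as $p+D+\sigma+\pt$, with $D\in H^2$ and $\sigma\in H^4$. Then $p>0$, and $\sigma$ is a nonzero movable class. The Poincar\'e pairing of two positive covectors $\chi,\chi'$ is thus
\[
p+p'+\chi(\sigma')+\chi'(\sigma)>0 .
\]
Since $M$ is self-adjoint, two positive eigen-covectors must have the same eigenvalue. Moreover, the eigenline of $T$ is not isotropic, so $T$ is a simple root of the characteristic polynomial.

(b) Let $\epsilon=1$. Call a rational function $\phi$ \emph{dominated} if $|\phi(x+iy)|\le\phi(x)$ for all $x\ge T$ and all real $y$. Sums and products of dominated functions are dominated. So are $1/(u+a)$ and $(u+b)/(u+a)$ for $b\ge a\ge0$.

Put $P(u)=(u+1)^2+4$ and $\theta=x+1\ge5$. Then
\[
\frac{|P(x+iy)|^2}{P(x)^2}\ \ge\ 1+\frac{2(\theta^2-4)}{(\theta^2+4)^2}\,y^2\ \ge\ 1+\frac{6y^2}{5\theta^2},
\qquad \frac{|x+iy+b|^2}{(x+b)^2}=1+\frac{y^2}{(x+b)^2}.
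\]
It follows that
\begin{equation}\label{eq:dom}
\frac1P,\qquad\frac{u+b}P\ \ (b\ge1),\qquad\frac{u}{(u+4)P}
\end{equation}
are dominated. For the last one we use $\theta^2/x^2-\theta^2/(x+4)^2\le\frac65$, which holds for $x\ge4$.

If a scroll points to a scroll, then $(u-1)/P^2$ is dominated too. Indeed, $Y$ then contains a plane with normal bundle $\cO(-1)$, by Lemma \ref{lem:exc}(c). So $T>T_Y>4.7$ by Section \ref{sec:planes}, which does not depend on the present section. Hence $\theta^2/(x-1)^2\le\frac{12}5$.

Let $\omega_g=u+4$ if $g=w_E$ for a scroll $E$, and let $\omega_g=1$ otherwise. We claim that all entries of the conjugate matrix $\tilde R_{gg'}=R_{gg'}\,\omega_{g'}/\omega_g$ are dominated.

A row indexed by $\cG_0$ consists of nonnegative multiples of $1/(u+a)$ and $(u+4)/(u+a)$, with $a\in\{0,1\}$. For a quadric, \eqref{eq:quadric} becomes
\[
\hat E=\frac{\ell_1+\ell_2}{u(u+4)}+\frac12\Big(\frac1u+\frac1{u+4}\Big)E,\qquad\hat w_E=\frac{w_E}{u+4},\qquad\hat v=\frac vu .
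\]
As $KE$ involves no class $w$, the two rows of a quadric are dominated.

The two rows of a scroll involve no $w_{E'}$ with $E'$ a scroll. This follows from the choice of $\xi$, Lemma \ref{lem:exc}(b),(c) and (P1). By \eqref{eq:scroll}, the entries in the row of $E$ are nonnegative combinations of
\[
\frac1P,\qquad\frac{u+1}P,\qquad\frac{u+1}{uP},\qquad\frac{2(u+5)+(u+1)^2}{P^2},\qquad\frac{u-1}{P^2}.
\]
Those in the row of $w_E$ are $1/(u+4)$ times nonnegative combinations of
\[
\frac{u+5}P,\qquad\frac uP,\qquad\frac1P,\qquad\frac{(u+5)^2+2u(u+1)}{P^2},\qquad\frac{u(u+3)}{P^2}.
\]
In both lists, the last two functions occur only when $E$ points to a scroll. The claim now follows from \eqref{eq:dom}.

Let $u=x+iy$ be an eigenvalue of $M$ with $x\ge T$. Then $1\le r(u)\le r(x)$, so $x=T$. If $y\ne0$, the inequality $|\tilde R_{gg'}(u)|\le\tilde R_{gg'}(T)$ is strict for the nonzero entries in the row of $1$. Irreducibility then gives $r(u)<r(T)=1$, a contradiction. So $u=T$. \qed

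\section{Gamma conjecture I for the remaining families}

In this section we prove Theorem \ref{thm:base} and then complete the induction.

\subsection{A criterion for toric complete intersections}
Suppose that $X$ is the GIT quotient of a complete intersection in $\bC^N$ by a torus of rank $\rho$, acting freely on the semistable locus. Let $D_i$ be the classes of the coordinates, and $L_j$ those of the equations. Assume that the $L_j$ are nef. Put
\[
\mathsf F(\sigma)=t^{A\sigma}\,\frac{\prod_j\Gamma(1+L_j\sigma)}{\prod_i\Gamma(1+D_i\sigma)} .
\]
Let $\mathbf p\in H_2\otimes H^2$ be defined by $D\cdot\mathbf p=D$. The mirror theorem \cite{Giv98}, in the generality of \cite{Wan19,Zho22}, states that
\begin{equation}\label{eq:mirror}
J_X(\tau+A\log t)=e^{-c(\tau)t}\;\hG_X\sum_\beta e^{\tau\cdot(\beta+\mathbf p)}\,\mathsf F(\beta+\mathbf p).
\end{equation}
Here $\beta$ runs over the classes for which the coordinates with $D_i\beta<0$ have a common zero on $X$; all these classes are effective. The scalar $c(\tau)t$ is the sum of $e^{\tau\beta}\mathsf F(\beta)$ over the classes of degree one. We put $c_0=c(0)$.

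We make the following assumption, which is checked by inspection in every example below.
\begin{enumerate}
\item[$(*)$] The $D_i$ can be divided into disjoint groups with sums $L_j$ and a remainder, so that the span of each group contains a member of the remainder.
\end{enumerate}
Put $l(x)=x\log x-x$. On the cone $\{\sigma: D_i\sigma\ge0\text{ for all }i\}$, consider
\[
\eta(\sigma)=\sum_jl(L_j\sigma)-\sum_il(D_i\sigma).
\]
By the Cauchy--Schwarz inequality, each group contributes a concave function. A null vector $\zeta$ of the Hessian at $\sigma$ has $D_i\zeta=0$ on the remainder, and $D_i\zeta/D_i\sigma$ constant on each group. So $\zeta=0$ by $(*)$. Condition $(*)$ also shows that the inward derivative of $\eta$ is $+\infty$ at each boundary point.

Hence $\eta$ attains its maximum $T_0$ at a single point $\sigma_0$, which is interior, and $T_0=A\sigma_0$. The maximum of $\eta$ on the ray through a class $\beta$ of degree $k$ is
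\begin{equation}\label{eq:ray}
k\Big(\prod_j(L_j\beta)^{L_j\beta}\Big/\prod_i(D_i\beta)^{D_i\beta}\Big)^{1/k}.
\end{equation}

For $m\ge0$, write $[m]=1/m!$ and $[-m]=m!$. Let
\[
W(t)=\sum t^{A\beta}\prod_j(L_j\beta)!\prod_i[D_i\beta],
\]
where the sum is over those $\beta$ in \eqref{eq:mirror} with some $D_i\beta<0$. The next criterion is a version in several variables of the hypergeometric asymptotics in \cite{GZ16,GI19}.

\begin{proposition}\label{prop:hyper}
If $W(t)=O(e^{T't})$ for some $T'<T_0$, then $X$ has property Gamma-I and $T_X=T_0-c_0$.
\end{proposition}

\begin{proof}
By the hard Lefschetz theorem, $\cH$ is generated by divisors. So each column of $V(0,t)$ is a combination of $\tau$-derivatives of \eqref{eq:mirror}. It is thus a combination, with coefficients in $\bC[t^{\pm1}]$, of series
\[
e^{-c_0t}\,\hG_X\sum_\beta(P\mathsf F)(\beta+\mathbf p),\qquad P\text{ a polynomial}.
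\]
Expand in $\mathbf p$. We claim that $\sum_\beta\partial(P\mathsf F)(\beta)=O(t^{-\infty}e^{T_0t})$ for every partial derivative $\partial$ of positive order.

Let $\varrho$ be a smooth cutoff function, equal to $1$ near $\sigma_0$ and supported in a small ball. Put $G(\sigma)=\varrho(\sigma/t)P(\sigma)\mathsf F(\sigma)$. Replacing $P\mathsf F$ by $G$ changes the sum by $O(e^{T''t})$ for some $T''<T_0$. For the terms with all $D_i\beta\ge0$, this follows from Stirling's formula. For the other terms it follows from the hypothesis, since derivatives cost only polynomial factors in $A\beta$ and $\log t$.

Stirling's formula also gives $|\mathsf F(t\sigma+\zeta)|\le t^Ce^{T_0t}$ for $\sigma$ in the ball and complex $\zeta$ with $|\zeta|\le\sqrt t$. By Cauchy's estimates, the derivatives of $G$ of order $m$ are $O(t^{C'-m/2}e^{T_0t})$, with $C'$ independent of $m$. Apply Poisson summation to $\partial G$. The zeroth Fourier coefficient vanishes, and repeated integration by parts bounds the others. This proves the claim.

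Put $T=T_0-c_0$. By the claim, $V(0,t)=O(t^{-\infty}e^{Tt})$ modulo $\bC\hG_X$. Also $t^{-C}e^{Tt}\le\|V(0,t)\|\le t^Ce^{Tt}$ for large $t$; the lower bound holds because all $\mathsf F(\beta)\ge0$.

Let $x$ be the largest real part of an eigenvalue of $M_0$, and suppose that it is attained $k$ times, counted with multiplicity. The lower bound gives $x\ge T$. The operator induced by $M_0$ on $\wedge^k\cH$ has a simple rightmost eigenvalue. So \eqref{eq:Lev} gives $\|{\wedge^k}V(0,t)\|\ge t^{-C}e^{kxt}$. This forces $k=1$ and $x=T$. Finally, \eqref{eq:Lev} shows that $\alpha\in\bC\hG_X$.
\end{proof}

\subsection{Divisors and double covers}\label{sec:covers}
Table \ref{tab:one} lists presentations of ten families in terms of a basis $a,b,c$ of divisor classes. The notation $a^{(k)}$ means $k$ copies of $a$. The last two columns give a class $\beta$, by its degrees on the basis, and the corresponding value of \eqref{eq:ray}.

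The presentations come from the descriptions in \cite{MM81,CCGK16}, with one modification. A threefold in 3-2 is a divisor $y_0g_0+y_1g_1=0$ of class $b+2c$, where $y_0,y_1$ are the coordinates of class $b$. We add a coordinate $\zeta$ of class $2c-b$ and use the equations $g_0=\zeta y_1$ and $g_1=-\zeta y_0$.

\begin{table}[ht]
\caption{Ten toric complete intersections}\label{tab:one}
\begin{tabular}{lllccc}
Family&$D_i$&$L_j$&$c_0$&$\beta$&$T_0\ge$\\\hline
2-1&$a^{(3)},2a,3a,b^{(2)}$&$6a,\ a+b$&61&$(1,0)$&432\\
2-2&$a^{(2)},b^{(3)},a+2b$&$2a+4b$&14&$(0,1)$&64\\
2-3&$a^{(4)},2a,b^{(2)}$&$4a,\ a+b$&13&$(1,0)$&64\\
2-6&$a^{(3)},b^{(3)}$&$2a+2b$&4&$(1,1)$&32\\
2-8&$a^{(3)},b,b-a,a+b$&$2a+2b$&2&$(1,1)$&16\\
2-18&$a^{(2)},b^{(3)},a+b$&$2a+2b$&2&$(1,1)$&12\\
2-24&$a^{(3)},b^{(3)}$&$a+2b$&2&$(1,1)$&9\\
2-32&$a^{(3)},b^{(3)}$&$a+b$&0&$(1,1)$&$4\sqrt2$\\
3-1&$a^{(2)},b^{(2)},c^{(2)},a+b+c$&$2a+2b+2c$&6&$(1,1,1)$&36\\
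3-2&$a^{(2)},b^{(2)},c^{(2)},c-a-b,2c-b$&$2c,\ 2c$&6&$(0,2,3)$&27
\end{tabular}
\end{table}

We have $W=0$ except for 2-8 and 3-2. In these two cases, we also write $a,b,c$ for the degrees of $\beta$.

For 2-8, the terms of $W$ have $a>b\ge0$. Since $(a-b)!\le a!/b!$,
\[
W(t)\le\sum_{a,b}\frac{(2a+2b)!\,t^{a+b}}{(a+b)!\,a!^2\,b!^2}=\sum_m\binom{2m}m^2\frac{t^m}{m!}\le e^{16t}.
\]
Here $T_0>16$, because $(1,1)$ lies on the boundary of the cone.

For 3-2, the terms have $a\ge0$, $0\le b\le2c$ and $a+b>c$. We use $(a+b-c)!\le(a+b)!/c!$ and $\binom{a+b}a\le5^a(5/4)^b$. This gives
\[
W(t)\le\sum\binom{2c}c\binom{2c}b\binom{a+b}a\frac{t^{a+c}}{a!\,c!}\le e^{(5+81/4)t},
\]
and $5+81/4<27$.

So Proposition \ref{prop:hyper} applies to all ten families, and $T_X>4$ for each of them.

\subsection{Threefolds with a negative plane}\label{sec:planes}
Let $X$ be as in (F4)(ii), and let $f_d(x)=0$ be the equation of the blown-up curve. Its preimage in $X$ has two components $F_1,F_2$, numbered so that $E_1\cap F_2=E_2\cap F_1=\emptyset$. The Cox ring of $X$ is generated by $x_0,x_1,x_2$, of class $H$, and by the equations of $E_1,E_2,F_1,F_2$. The only relation is $F_1F_2=f_d(x)$. For $d=0$, we omit $F_1,F_2$ and the relation.

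Case (F4)(i) has the same description with $E_2$ omitted. There $E_1$ is the plane, $F_1$ is the exceptional divisor, and $F_2$ is a cone over the curve. In all cases
\[
A=3H+E_1+E_2,\qquad F_1+F_2=dH,\qquad E_1+a_1H=E_2+F_2,\qquad c_0=0 .
\]
Put
\[
\Phi(z)=z^{-1}+3\big(z^{a_1}(1+z^{-1})^d\big)^{1/3},
\]
omitting the first term in case (i). Let $z=E_1\sigma_0$. The equations for a critical point of $\eta$ give $(H\sigma_0)^3=z^{a_1}(1+z^{-1})^d$, and also $E_2\sigma_0=z^{-1}$ in case (ii). Hence
\[
T_0=A\sigma_0\ \ge\ T_-:=\min_{z>0}\big(z+\Phi(z)\big).
\]

To bound $W$, let $n,m_i,g_i$ be the degrees of $\beta$ on $H,E_i,F_i$. The corresponding term of $W$ is
\[
\frac{t^{3n+m_1+m_2}}{n!^3}\,[m_1][m_2]\cdot(dn)!\,[g_1][g_2].
\]
The factor $(dn)![g_1][g_2]$ equals $\binom{dn}{g_2}$ if $g_1,g_2\ge0$, and is at most $1$ otherwise. So the terms with $m_1,m_2\ge0$, which occur only if $d\ge1$, contribute at most $e^{5t}$.

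Now let $m_1=-k<0$. Since $E_1$ is disjoint from $E_2$ and $F_2$, we have $m_2,g_2\ge0$. Moreover $k=a_1n-m_2-g_2$. Put $z=\max(1,k/t)$. Then $k!\,t^{-k}\le1$ if $k\le t$, and $k!\,t^{-k}\le3\sqrt k\,z^ke^{-tz}$ if $k>t$.

Substitute $z^k=z^{a_1n-m_2-g_2}$, and sum freely over $n$, $m_2$ and $0\le g_2\le a_1n$. The sum over $g_2$ is at most $(2n+1)(1+z^{-1})^{dn}$. Up to polynomial factors, the terms with a given $k$ therefore contribute at most $e^{t\Phi(1)}$ if $k\le t$, and at most $e^{t(\Phi(z)-z)}$ if $k>t$. As $\Phi(z)=o(z)$, the sum over all $k$ is at most a polynomial in $t$ times $e^{T_+t}$, where
\[
T_+=\max\Big\{\Phi(1),\ \sup_{z\ge1}\big(\Phi(z)-z\big)\Big\}.
\]
The terms with $m_2<0$ obey the same bound, because $a_2\le a_1$.

The family 3-31 is the toric variety $\bP(\cO\oplus\cO(1,1))$ over $\bP^1\times\bP^1$. The same computation applies to it, with $\Phi(z)=z^{-1}+4\sqrt z$.

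The numbers $T_\pm$ are extrema of elementary functions of one variable. Table \ref{tab:two} gives bounds for them.

\begin{table}[ht]
\caption{The families with a negative plane, and 3-31}\label{tab:two}
\begin{tabular}{lccc@{\qquad}lccc}
Family&$(a_1,d)$&$T_-\ge$&$T_+\le$&Family&$(a_1,d)$&$T_-\ge$&$T_+\le$\\\hline
2-30 (i)&$(1,2)$&5.45&4.8&3-19&$(1,2)$&6.76&5.8\\
2-28 (i)&$(2,3)$&6.09&6&3-22&$(2,2)$&6.36&5.8\\
2-35&$(1,0)$&4.78&4&3-14&$(2,3)$&7.86&7\\
2-36&$(2,0)$&4.38&4.2&3-9&$(2,4)$&9.55&8.6\\
3-26&$(1,1)$&5.69&4.8&3-31&&5.32&5\\
3-29&$(2,1)$&5.21&4.8&&&&
\end{tabular}
\end{table}

In every case $T_+<T_-$, and $5<T_-$ whenever $d\ge1$. By Proposition \ref{prop:hyper}, these eleven families have property Gamma-I, with $T_X\ge T_->4$. The only one with $T_-<4.7$ is 2-36, which has no plane with normal bundle $\cO(-1)$. This is the bound used in the proof of Proposition \ref{prop:PF}(b).

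\subsection{Proofs of Theorems \ref{thm:base} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:base}]
By (F2)--(F4), the threefold $X$ appears in Table \ref{tab:one} or Table \ref{tab:two}, or it is a product $\bP^1\times S$. In the last case $S$ is $\bP^2$, $\bP^1\times\bP^1$, or a del Pezzo surface of degree $2$ or $1$. These surfaces have property Gamma-I, with $T_S=3,4,52,372$ respectively \cite{HKLY21}. For a product, the eigenvalues add, while the $J$-functions and the Gamma classes multiply. So $X$ has property Gamma-I, with $T_X=2+T_S>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $\rho$ that $X$ has property Gamma-I, and that $T_X\ge4$ provided $\rho\ge2$ or the index is at least two.

For $\rho=1$, property Gamma-I is the theorem of \cite{GZ16}; see also \cite[\S1.1]{GHIKLS24}. The quantum differential operators listed in \cite{GZ16} give $T_X=4$ for $\bP^3$ and $T_X=3\sqrt[3]4$ for the quadric. For the threefolds of index two and degrees $1,\dots,5$, they give $T_X^2/4=432,\,64,\,27,\,16,\,(11+5\sqrt5)/2$. So $T_X\ge4$ in all these cases.

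Let $\rho\ge2$. We may assume that $X$ is general in its family and is not covered by Theorem \ref{thm:base}. By (F5), $X$ then satisfies the assumptions of Theorem \ref{thm:induction}. The threefold $Y$ has Picard rank $\rho-1$, and by (F2) it is not of Picard rank one and index one. By induction, $Y$ has property Gamma-I and $T_Y\ge4$. Hence $X$ has property Gamma-I and $T_X>4$.
\end{proof}

\end{document}
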